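\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Om}{\mathcal{O}}

\begin{document}

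\title[Spherical data of orbits: a short proof]{A short proof of the
  description of homogeneous spherical data of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X_0$ be an orbit in a spherical embedding $G/H \hookrightarrow X$.
  Gagliardi and Hofscheier computed the homogeneous spherical datum of
  $X_0$ from that of $G/H$ and the colored cone of $X_0$. We give a
  shorter proof of their theorem. The colors are found by restricting
  the divisor of a semi-invariant function to $X_0$, and the spherical
  roots by comparing signs of valuations. The Brion--Pauer theorem,
  Knop's dimension formula, and Foschi's formula, on which the original
  proof rests, are not used. We also derive the colored fan of the
  orbit closure.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected reductive algebraic group over $\C$, with
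a Borel subgroup $B$, a maximal torus $T \subseteq B$, and set of simple
roots $S$. A normal irreducible $G$-variety is \emph{spherical} if it
contains an open $B$-orbit.

Following Luna \cite{Lu01}, one encodes a spherical homogeneous space
$G/H$ by its \emph{homogeneous spherical datum}
$(\Mm, \Sigma, S^p, \Dm^a)$. Losev \cite{Lo} proved that no information
is lost in this way. Here $\Mm$ is the lattice of weights of
$B$-semi-invariant rational functions, and $\Sigma \subseteq \Mm$ is the
set of \emph{spherical roots}. The other two entries concern the set
$\Dm$ of \emph{colors}, that is, of $B$-stable prime divisors in $G/H$.
Orders of vanishing give a map
$\rho\colon \Dm \to \Nm \coloneqq \Hom(\Mm,\Z)$. For $\alpha \in S$, let
$P_\alpha \supseteq B$ be the associated minimal parabolic subgroup, and
put
\[
  \Dm(\alpha) \coloneqq \{D \in \Dm : P_\alpha \cdot D \ne D\}, \qquad
  \varsigma(D) \coloneqq \{\alpha \in S : D \in \Dm(\alpha)\}.
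\]
Then $S^p$ consists of the $\alpha$ with $\Dm(\alpha) = \emptyset$, and
$\Dm^a$ is the set $\bigcup_{\alpha \in \Sigma \cap S} \Dm(\alpha)$
together with the map $\rho^a \coloneqq \rho|_{\Dm^a}$.

A \emph{spherical embedding} $G/H \hookrightarrow X$ identifies $G/H$
with the open orbit of a spherical variety $X$. Each $G$-orbit in $X$ has
a \emph{colored cone}, and these form the \emph{colored fan} of $X$. They
are taken relative to the \emph{valuation cone} $\Vm \subseteq \Nm_\Q$;
see Section~\ref{section:gen}.

Fix an orbit $X_0 \subseteq X$ with colored cone $(\Cm,\Fm)$. Both $X_0$
and its closure are spherical (\cite[Corollary~2.2]{Kn91},
\cite[Theorem~15.20]{Ti}). We mark the invariants of $X_0$ by an index
$0$. Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Gagliardi--Hofscheier {\cite[Theorem~1.1]{GH}}]
  \label{theorem:1}
  The orbit $X_0$ satisfies
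  \begin{gather*}
    \Mm_0 = \Mm \cap \Cm^\perp, \qquad
    \cone(\Sigma_0) = \cone(\Sigma) \cap \Mm_{0,\Q}, \\
    S^p_0 = \{\alpha \in S : \Dm(\alpha) \subseteq \Fm\}.
  \end{gather*}
  Each $E \in \Dm_0^a$ lies in the closure of exactly one color
  $\psi(E) \in \Dm \setminus \Fm$. The resulting map is a bijection
  \[
    \psi\colon \Dm_0^a \to
    \{D \in \Dm^a : \varsigma(D) \cap \Sigma_0 \ne \emptyset\},
  \]
  and $\rho_0^a = \pi \circ \rho^a \circ \psi$, where
  $\pi\colon \Nm_\Q \to \Nm_{0,\Q}$ is the restriction of linear forms.
  When $\dim(\Cm \cap \Vm) = \dim \Cm$, one also has
  $\Sigma_0 = \Sigma \cap \Mm_0$.
\end{theorem}

In \cite[Theorem~1.1]{GH}, uniqueness is worded for $D \in \Dm^a$. The
colors in $\Fm$ must be excluded, since their closures contain all of
$X_0$ (see Example~\ref{ex:F}). The wording above is the one proved in
\cite[Proposition~3.10]{GH}.

The theorem leads to a description of the orbit closure.

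\begin{theorem}[{\cite[Theorem~1.2]{GH}}]
  \label{theorem:2}
  For $\Fm' \subseteq \Dm$, put
  \[
    \Phi(\Fm') \coloneqq \psi^{-1}(\Fm') \cup
    \bigcup_{\alpha \in S :\, \Dm(\alpha) \subseteq \Fm'} \Dm_0(\alpha).
  \]
  Then $(\Cm',\Fm') \mapsto (\pi(\Cm'), \Phi(\Fm'))$ is a bijection from
  the set of colored cones of $X$ having $(\Cm,\Fm)$ as a face onto the
  colored fan of $X_0 \hookrightarrow \overline{X_0}$.
\end{theorem}

Parts of Theorem~\ref{theorem:1} are older. The lattice was computed in
\cite[Theorem~6.3]{Kn91}, and for wonderful and toroidal varieties the
passage to an orbit is known as localization at spherical roots
\cite{Lu01,Kn14}. The general proof in \cite{GH} uses a separate external
result for each of the other three entries of the datum. For $S_0^p$ it
is Knop's dimension formula \cite[Theorem~6.6]{Kn91}. For $\Sigma_0$ it
is the case of an elementary embedding, due to Brion and Pauer
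\cite[Th\'eor\`eme~3.6]{BP}. For $\Dm_0^a$ it is Foschi's formula
\cite{Fo} for the weight of a section defining a color, applied after
passing to a covering of $G$ and linearizing line bundles. The formula
for the valuation cone of $X_0$ reappears in \cite{Na}, where valuations
are transported through $\C(G)$, but compatibility with $\pi$ is not
checked there.

We use none of these three results. If $P_\alpha$ moves $D$, then
$P_\alpha \cdot \overline{D}$ is closed and dense, so it contains $X_0$;
this gives $S_0^p$. If $\alpha \in \Sigma_0 \cap S$, then the
semi-invariant of weight $\alpha$ vanishes simply along the colors moved
by $P_\alpha$, both on $X$ and on $X_0$; this gives $\Dm_0^a$. The
spherical roots are treated directly for every colored cone, so the
equality quoted in \cite{GH} from \cite{BP} is proved along the way. The
standard facts that take its place are the existence of a complete
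toroidal embedding and Chevalley's extension theorem.

Several ingredients are borrowed. The restrictions of colors to $X_0$ are
considered in \cite[Proposition~3.7 and Section~5]{GH}, and one
implication of Lemma~\ref{lemma:m}(b) is the argument of
\cite[Remark~3.8]{GH}. Sweeping out closed $B$-stable sets by $P_\alpha$
is a standard tool in the study of $B$-orbits (see, for instance,
\cite{Br01}). Testing a non-invariant valuation on the translates of a
function goes back to Sumihiro and to Luna and Vust (see \cite{LV} and
\cite[Section~1]{Kn91}). The simplification concerns
Theorem~\ref{theorem:1}; our deduction of Theorem~\ref{theorem:2} follows
the plan of \cite[Section~4]{GH}.

Section~\ref{section:gen} states the general facts we rely on.
Sections~\ref{section:p1} and~\ref{section:p2} contain the two proofs,
and Section~\ref{section:ex} gives two examples.

\subsection*{List of general notation}
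\begin{description}[leftmargin=6em,style=nextline,font=\normalfont]
\item[$\Lambda_\Q$] the vector space $\Lambda \otimes_\Z \Q$, for a lattice $\Lambda$,
\item[$\cone(A)$] set of nonnegative rational combinations of elements of $A$,
\item[$\Cm^\vee$, $\Cm^\perp$] linear forms that are nonnegative, resp.\ zero, on $\Cm$,
\item[$\Cm^\circ$] relative interior of the cone $\Cm$,
\item[$\Om_{X,Y}$] local ring of $X$ at the generic point of $Y$.
\end{description}

\section{Generalities}
\label{section:gen}

For $\chi \in \Mm$, let $f_\chi \in \C(G/H)^\times$ be a
$B$-semi-invariant of weight $\chi$; it is unique up to a scalar. A
discrete $\Q$-valued valuation $v$ of $\C(G/H)$ over $\C$ gives a linear
form $\langle v,\chi\rangle \coloneqq v(f_\chi)$. This identifies the set
$\Vm$ of $G$-invariant such valuations with a polyhedral convex cone in
$\Nm_\Q$, and $-\Vm^\vee \subseteq \cone(S)$
(\cite[Corollaries~1.8 and~5.3]{Kn91}). The spherical roots are the
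primitive elements of $\Mm$ on the extremal rays of $-\Vm^\vee$. Thus
\begin{equation}
  \label{eq:sigma}
  \cone(\Sigma) = -\Vm^\vee \subseteq \cone(S).
\end{equation}

Every color lies in some $\Dm(\alpha)$, because $B$ and the $P_\alpha$
generate $G$. We need two of the basic properties of Luna's data.

\begin{prop}[{\cite{Lu97,Lu01}, see also \cite[Sections~30.10, 30.11]{Ti}}]
  \label{prop:luna}
  Let $\alpha \in S$.
  \begin{enumerate}[label=(\alph*)]
  \item The set $\Dm(\alpha)$ has at most two elements, and it has two
    exactly when $\alpha \in \Sigma$.
  \item If $\alpha \in \Sigma$, then $\langle \rho(D),\alpha\rangle = 1$
    for $D \in \Dm(\alpha)$, and $\langle \rho(D),\alpha\rangle \le 0$
    for all other colors $D$.
  \end{enumerate}
\end{prop}

Let $Y$ be a $G$-orbit in an embedding $X$. The $B$-stable prime divisors
of $X$ are the closures of the colors and the $G$-stable prime divisors.
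Let $\Fm_Y \coloneqq \{D \in \Dm : Y \subseteq \overline{D}\}$, and let
$\Cm_Y$ be the cone generated by $\rho(\Fm_Y)$ and the valuations of the
$G$-stable prime divisors containing $Y$. The pair $(\Cm_Y,\Fm_Y)$ is the
colored cone of $Y$. Since $X$ is normal and $\Div f_\chi$ is $B$-stable,
\begin{equation}
  \label{eq:reg}
  f_\chi \in \Om_{X,Y} \iff \chi \in \Cm_Y^\vee, \qquad
  f_\chi \in \Om_{X,Y}^\times \iff \chi \in \Cm_Y^\perp.
\end{equation}
An embedding is \emph{simple} if it has only one closed orbit. The orbits
having $Y$ in their closure form an open subset $X_Y \subseteq X$, which
is a simple embedding with closed orbit $Y$.

\begin{definition}
  A pair $(\Cm,\Fm)$ with $\Fm \subseteq \Dm$ and $0 \notin \rho(\Fm)$ is
  a (strictly convex) \emph{colored cone} if $\Cm$ is a strictly convex
  cone, generated by $\rho(\Fm)$ and a finite subset of $\Vm$, whose
  relative interior meets $\Vm$. Its \emph{faces} are the colored cones
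  $(\Cm_1, \Fm \cap \rho^{-1}(\Cm_1))$ with $\Cm_1$ a face of $\Cm$.
\end{definition}

\begin{theorem}[{\cite{LV}, \cite[Theorems~3.1, 3.3, 4.2]{Kn91}}]
  \label{thm:lv}
  \leavevmode
  \begin{enumerate}[label=(\alph*)]
  \item Every colored cone belongs to the closed orbit of a simple
    embedding, which is unique up to isomorphism. In any embedding, the
    orbits having $Y$ in their closure correspond bijectively to the
    faces of $(\Cm_Y,\Fm_Y)$, and distinct orbits have distinct colored
    cones.
  \item There is a complete embedding $G/H \hookrightarrow \widehat{X}$
    such that $\Cm_Y \subseteq \Vm$ for all orbits
    $Y \subseteq \widehat{X}$.
  \end{enumerate}
\end{theorem}

In (b) one may take the toroidal embedding given by any fan with support
$\Vm$. For the last two statements, let $X$ be simple with closed orbit
$Y$, and put
\[
  \Omega \coloneqq X \setminus
  \bigcup_{D \in \Dm \setminus \Fm_Y} \overline{D}.
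\]

\begin{theorem}[{\cite[Theorems~1.3, 2.1]{Kn91}, \cite[2.2, Proposition]{Br89}}]
  \label{thm:chart}
  \leavevmode
  \begin{enumerate}[label=(\alph*)]
  \item The set $\Omega \cap Y$ is the open $B$-orbit of $Y$.
  \item Every $B$-semi-invariant in $\C(Y)$ is the restriction of a
    $B$-semi-invariant in $\C[\Omega]$.
  \item For $D \in \Dm \setminus \Fm_Y$, the divisor $\overline{D}$ is
    Cartier.
  \end{enumerate}
\end{theorem}

The local structure theorem, like the normality of orbit closures, will
be needed only for Theorem~\ref{theorem:2}.

\begin{theorem}[{\cite{BLV}, see also \cite[Section~15]{Ti}}]
  \label{thm:lst}
  Let $P \supseteq B$ be the stabilizer of $\Omega$, with unipotent
  radical $P_u$ and Levi subgroup $L \supseteq T$. There is a closed
  $L$-stable subvariety $W \subseteq \Omega$, affine and spherical under
  $L$, such that the action map $P_u \times W \to \Omega$ is an
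  isomorphism.
\end{theorem}

\section{Proof of Theorem~\ref{theorem:1}}
\label{section:p1}

The theorem only involves the open subset $X_{X_0}$, so in this section
we take $X$ to be simple with closed orbit $X_0$.

\begin{prop}
  \label{prop:lattice}
  The weight lattice of $X_0$ is $\Mm_0 = \Mm \cap \Cm^\perp$.
\end{prop}
\begin{proof}
  By \eqref{eq:reg}, $f_\chi$ restricts to a nonzero rational function on
  $X_0$ exactly when $\chi \in \Cm^\perp$. By Theorem~\ref{thm:chart}(b),
  all $B$-semi-invariants on $X_0$ arise in this way.
\end{proof}

For $D \in \Dm \setminus \Fm$, the Cartier divisor $\overline{D}$ is
$B$-stable and does not contain $X_0$. Its restriction therefore has the
form
\[
  \overline{D}|_{X_0} = \sum_{E \in \Dm_0} m(D,E)\, E,
  \qquad m(D,E) \in \Z_{\ge 0},
\]
and $m(D,E) > 0$ means that $E \subseteq \overline{D}$.

\begin{lemma}
  \label{lemma:m}
  \leavevmode
  \begin{enumerate}[label=(\alph*)]
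  \item For each $E \in \Dm_0$ there is $D \in \Dm \setminus \Fm$ with
    $m(D,E) > 0$.
  \item Let $\alpha \in S$. A color $D \in \Dm \setminus \Fm$ lies in
    $\Dm(\alpha)$ if and only if $m(D,E) > 0$ for some
    $E \in \Dm_0(\alpha)$.
  \item For each $E \in \Dm_0$,
    \[
      \rho_0(E) = \sum_{D \in \Dm \setminus \Fm} m(D,E)\, \pi(\rho(D)).
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) As $E$ misses the open $B$-orbit of $X_0$, this follows from
  Theorem~\ref{thm:chart}(a).

  (b) The set $P_\alpha \cdot \overline{D}$ is irreducible, and it is
  closed because $P_\alpha/B$ is complete. So it equals $X$ if
  $D \in \Dm(\alpha)$, and $\overline{D}$ otherwise. Since
  \[
    P_\alpha \cdot (\overline{D} \cap X_0)
    = (P_\alpha \cdot \overline{D}) \cap X_0,
  \]
  we see that $D \in \Dm(\alpha)$ if and only if $P_\alpha$ moves
  $\overline{D} \cap X_0$. Being connected, $P_\alpha$ does so if and
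  only if it moves an irreducible component.

  (c) Let $\chi \in \Mm_0$. Then $f_\chi$ has order zero along every
  prime divisor containing $X_0$, and these include the $G$-stable ones
  because $X$ is simple. Hence
  \[
    \Div f_\chi = \sum_{D \in \Dm \setminus \Fm}
    \langle \rho(D),\chi\rangle\, \overline{D}.
  \]
  Restrict this equality of Cartier divisors to $X_0$ and compare the
  coefficients of $E$.
\end{proof}

\begin{cor}
  \label{cor:sp}
  A simple root $\alpha$ lies in $S_0^p$ if and only if
  $\Dm(\alpha) \subseteq \Fm$.
\end{cor}
\begin{proof}
  By Lemma~\ref{lemma:m}(a) and (b), the set $\Dm_0(\alpha)$ is nonempty
  if and only if $\Dm(\alpha) \setminus \Fm$ is nonempty.
\end{proof}

Next come the spherical roots.

\begin{prop}
  \label{prop:roots}
  The cone generated by $\Sigma_0$ is $\cone(\Sigma) \cap \Mm_{0,\Q}$.
\end{prop}
\begin{proof}
  Let $\chi \in \Mm_0$. By \eqref{eq:sigma}, we have to show that $\chi$
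  takes a positive value on $\Vm$ if and only if it takes one on $\Vm_0$.

  Let $v \in \Vm$ with $\langle v,\chi\rangle > 0$. Since $\chi$ vanishes
  on $\Cm$, the cone $\Cm^+ \coloneqq \Cm + \Q_{\ge0}v$ is strictly
  convex and has $\Cm$ as a proper face. Its relative interior contains
  $(\Cm^\circ \cap \Vm) + v$, so $(\Cm^+,\Fm)$ is a colored cone. By
  Theorem~\ref{thm:lv}(a), it defines a simple embedding
  $X^+ \supseteq X$, whose closed orbit $Y \ne X_0$ lies in the closure
  $Z$ of $X_0$. By \eqref{eq:reg}, $f_\chi$ lies in the maximal ideal of
  $\Om_{X^+,Y}$. Blow up $Z$ along $Y$ and normalize. Any component of
  the preimage of $Y$ is a $G$-stable prime divisor mapping onto $Y$. Its
  valuation belongs to $\Vm_0$ and is positive on $f_\chi|_{X_0}$.

  Conversely, let $v_0 \in \Vm_0$ with $\langle v_0,\chi\rangle > 0$. Let
  $A$ and $\mathfrak{p}$ be the preimages, under
  $\Om_{X,X_0} \to \C(X_0)$, of the valuation ring of $v_0$ and of its
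  maximal ideal. The prime ideal $\mathfrak{p} \subseteq A$ is $G$-stable
  and contains $f_\chi$. By Chevalley's extension theorem
  \cite[Theorem~10.2]{Ma}, there is a valuation ring $R \supseteq A$ of
  $\C(G/H)$ whose maximal ideal contains $\mathfrak{p}$. Thus no
  $G$-translate of $1/f_\chi$ lies in $R$. The embedding $\widehat{X}$ of
  Theorem~\ref{thm:lv}(b) is complete, so $R$ has a center on it, and
  hence contains the local ring of some closed point $x \in \widehat{X}$.
  It follows that $1/f_\chi$ is regular at no point of the orbit
  $G \cdot x$. By \eqref{eq:reg}, $\chi$ takes a positive value on
  $\Cm_{G \cdot x} \subseteq \Vm$.
\end{proof}

\begin{cor}
  \label{cor:roots}
  The inclusion $\Sigma_0 \cap S \subseteq \Sigma$ always holds, and
  $\Sigma_0 = \Sigma \cap \Mm_0$ when $\dim(\Cm \cap \Vm) = \dim \Cm$.
\end{cor}
\begin{proof}
  By Proposition~\ref{prop:lattice}, an element of $\Mm_0$ is primitive
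  in $\Mm_0$ if and only if it is primitive in $\Mm$. So it suffices to
  compare rays. A root $\alpha \in \Sigma_0 \cap S$ lies in
  $\cone(\Sigma)$ and spans an extremal ray of the larger cone
  $\cone(S)$, hence also of $\cone(\Sigma)$.

  If the dimensions agree, then $\Mm_{0,\Q} = (\Cm \cap \Vm)^\perp$ is
  cut out by linear forms that are nonpositive on $\Sigma$. Therefore
  $\cone(\Sigma) \cap \Mm_{0,\Q}$ is the face of $\cone(\Sigma)$
  generated by $\Sigma \cap \Mm_0$.
\end{proof}

The following statement completes the proof of Theorem~\ref{theorem:1}.

\begin{prop}
  \label{prop:psi}
  Each $E \in \Dm_0^a$ lies in the closure of exactly one
  $\psi(E) \in \Dm \setminus \Fm$, and $\rho_0(E) = \pi(\rho(\psi(E)))$.
  The map $\psi$ is injective, and
  $\psi(\Dm_0(\alpha)) = \Dm(\alpha) \subseteq \Dm^a$ for every
  $\alpha \in \Sigma_0 \cap S$.
\end{prop}
\begin{proof}
  Let $\alpha \in \Sigma_0 \cap S$. By Corollary~\ref{cor:roots} and
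  Proposition~\ref{prop:luna}, the sets $\Dm_0(\alpha)$ and
  $\Dm(\alpha) \subseteq \Dm^a$ have two elements each, and all four
  colors take the value $1$ on $\alpha$. As $\alpha \in \Cm^\perp$, the
  set $\Dm(\alpha)$ is disjoint from $\Fm$.

  Let $E \in \Dm_0(\alpha)$. By Lemma~\ref{lemma:m}(b), $m(D,E) = 0$
  unless $D \in \Dm(\alpha)$. Evaluating Lemma~\ref{lemma:m}(c) at
  $\alpha$ therefore gives
  \begin{equation}
    \label{eq:one}
    1 = \sum_{D \in \Dm(\alpha)} m(D,E).
  \end{equation}
  So $m(D,E) = 1$ for one color $D = \psi(E) \in \Dm(\alpha)$, and
  $m(D,E) = 0$ for all others. Lemma~\ref{lemma:m}(c) now reads
  $\rho_0(E) = \pi(\rho(\psi(E)))$.

  The map $\psi\colon \Dm_0(\alpha) \to \Dm(\alpha)$ is surjective by
  Lemma~\ref{lemma:m}(b), hence bijective. Finally, if $E' \in \Dm_0^a$
  and $\psi(E') = \psi(E)$, then
  $\langle \rho_0(E'),\alpha\rangle = 1$. Thus $E' \in \Dm_0(\alpha)$ by
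  Proposition~\ref{prop:luna}(b), and $E' = E$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:2}}
\label{section:p2}

Now $X$ is again an arbitrary embedding. By Theorem~\ref{thm:lv}(a), an
orbit $X_1$ lies in $\overline{X_0}$ exactly when its colored cone
$(\Cm',\Fm')$ has $(\Cm,\Fm)$ as a face. Fix such an orbit. Our task is
to compute its colored cone $(\Cm_0',\Fm_0')$ in the embedding
$X_0 \hookrightarrow \overline{X_0}$, and for this we may take $X$ to be
simple with closed orbit $X_1$.

\begin{prop}
  \label{prop:cone}
  The cone $\Cm_0'$ equals $\pi(\Cm')$.
\end{prop}
\begin{proof}
  Let $\chi \in \Mm_0$ and $f \coloneqq f_\chi|_{X_0}$. By \eqref{eq:reg}
  and duality, it suffices to show that $f_\chi \in \Om_{X,X_1}$ if and
  only if $f \in \Om_{\overline{X_0},X_1}$. The first condition clearly
  implies the second, so assume the second. Apply Theorem~\ref{thm:lst}
  with $Y = X_1$. Then $\Omega \cap \overline{X_0} \cong P_u \times W_0$,
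  where $W_0 \coloneqq W \cap \overline{X_0}$.

  Let $K$ be the set of points of $\Omega \cap \overline{X_0}$ where $f$
  is not regular. It is closed and $B$-stable, and it misses the
  $B$-orbit $\Omega \cap X_1$. Hence $P \cdot K$ misses $X_1$, and it is
  closed in $\Omega$ because $P/B$ is complete. As $\C[W]^L = \C$, any
  two nonempty closed $L$-stable subsets of $W$ meet. Since $W \cap X_1$
  is such a subset, $W \cap (P \cdot K)$ is empty, and so is $K$.

  Thus $f$ is a highest weight vector of weight $\chi$ in the $L$-module
  $\C[\Omega \cap \overline{X_0}]^{P_u} = \C[W_0]$. By complete
  reducibility, it lifts to a highest weight vector of the same weight in
  $\C[W] = \C[\Omega]^{P_u}$. This lift is a nonzero multiple of
  $f_\chi$, so $f_\chi \in \Om_{X,X_1}$.
\end{proof}

\begin{prop}
  The set $\Fm_0'$ equals $\Phi(\Fm')$.
\end{prop}
\begin{proof}
  Apply Corollary~\ref{cor:sp} to $X_1$, once as an orbit in $X$ and once
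  as an orbit in $\overline{X_0}$. For $\alpha \in S$ this gives
  \begin{equation}
    \label{eq:full}
    \Dm(\alpha) \subseteq \Fm' \iff \Dm_0(\alpha) \subseteq \Fm_0'.
  \end{equation}
  So the union over $\alpha$ in the definition of $\Phi(\Fm')$ lies in
  $\Fm_0'$. It contains $\Fm_0' \setminus \Dm_0^a$, because a color
  outside $\Dm_0^a$ is the only element of some $\Dm_0(\alpha)$. It
  remains to prove that $\Fm_0' \cap \Dm_0^a = \psi^{-1}(\Fm')$.

  Let $\alpha \in \Sigma_0 \cap S$. Since
  $\overline{E} \subseteq \overline{\psi(E)}$, the bijection
  $\psi\colon \Dm_0(\alpha) \to \Dm(\alpha)$ maps
  $\Dm_0(\alpha) \cap \Fm_0'$ into $\Dm(\alpha) \cap \Fm'$. We only need
  these two intersections to have the same size. By \eqref{eq:full}, one
  has two elements if and only if the other does. By \eqref{eq:sigma} and
  Proposition~\ref{prop:luna}(b), the first is empty if and only if
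  $\alpha$ is nonpositive on $\Cm_0'$, and the second is empty if and
  only if $\alpha$ is nonpositive on $\Cm'$. These conditions are
  equivalent by Proposition~\ref{prop:cone}.
\end{proof}

\section{Examples}
\label{section:ex}

The two examples show that the uniqueness statement in
Theorem~\ref{theorem:1} needs both $E \in \Dm_0^a$ and $D \notin \Fm$.

\begin{example}[see {\cite[Example~6.1]{GH}}]
  Let $\SL_2$, with simple root $\alpha$, act on
  $X = \Pb^1 \times \Pb^1$, and let $X_0$ be the diagonal. If
  $p \in \Pb^1$ is the $B$-fixed point, the two colors have closures
  $\{p\} \times \Pb^1$ and $\Pb^1 \times \{p\}$. Both contain the only
  color $E = \{(p,p)\}$ of $X_0$, so the sum in \eqref{eq:one} equals
  $2$. Here $\alpha \notin \Mm_0 = \{0\}$, and Lemma~\ref{lemma:m}(c)
  cannot be evaluated at $\alpha$.
\end{example}

\begin{example}
  \label{ex:F}
  Let $G = \SL_2 \times \SL_2 \times (\C^\times)^2$, with simple roots
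  $\alpha$ and $\beta$, and let
  $X = (\SL_2/T_1) \times \C^2 \times \C^2$, where $T_1$ is a maximal
  torus of $\SL_2$. The first factor of $G$ acts on $\SL_2/T_1$, the
  second acts on both vectors, and $(\C^\times)^2$ rescales the vectors
  separately. This variety is spherical, with closed orbit
  $X_0 = (\SL_2/T_1) \times \{(0,0)\}$. The two colors in $\Dm(\beta)$
  are given by the condition that the first, resp.\ the second, vector
  lies on the $B$-stable line. Both belong to $\Dm^a \cap \Fm$. Each of
  the two colors $E \in \Dm_0^a$ therefore lies in the closures of three
  elements of $\Dm^a$, of which only $\psi(E)$ is outside $\Fm$.
\end{example}

\end{document}
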